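\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Mod}{\mathrm{Mod}}

\title{Weil--Petersson geodesics with prescribed limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Weil--Petersson geodesic ray in Teichm\"uller space accumulates on a continuum in Thurston's boundary. We show that every continuum contained in a simplex of dimension $g-1$ occurs as such a limit set in genus $g$. The ray may be taken to be recurrent, with a minimal filling ending lamination. Consequently, up to homeomorphism, the limit sets of Weil--Petersson rays are exactly the finite-dimensional continua. For the proof we perturb a symmetric geodesic by extra Dehn twists, which change the weights of $g$ handles independently while the handles keep moving in step.
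\end{abstract}

\section{Introduction}

This paper concerns the behavior at infinity of Weil--Petersson geodesics in the Teichm\"uller space of a closed surface. Brock, Leininger, Modami and Rafi proved that a ray with a uniquely ergodic ending lamination converges in Thurston's boundary. They also found rays with one-dimensional limit sets, including a circle \cite{BLMR1,BLMR2}. Their work leaves open the problem of which sets occur. To our knowledge no example of dimension two or more was known, nor one which fails to be locally connected. Here we solve the problem up to homeomorphism: every finite-dimensional continuum occurs.

For the Teichm\"uller metric, divergent rays go back to Lenzhen \cite{Len}. Further examples appear in \cite{LLR,CMW,BLMR3}, and simplices of every dimension in \cite{LMR}. A related construction appears in the work of Dong and Hakobyan \cite{DH} on the universal Teichm\"uller space. They build a planar domain one scale at a time. Each scale adds a freely chosen term to a modulus, with a negligible error, and the accumulated sum determines a weight of the limiting lamination. Running this mechanism independently at several boundary points gives limit sets which are cubes. Our construction for the Weil--Petersson metric resembles theirs. Handles of the surface correspond to the boundary points, excursions into the thin part to the scales, and twisting numbers to the widths of the chimneys in \cite{DH}. The new difficulty is that the handles interact, and that their weights change violently during a single excursion. To obtain a set which contains no arc, for instance, these changes have to cancel in the ratios of the weights.

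\subsection{Weil--Petersson geodesics and Thurston boundary}
Let $S$ be a closed oriented surface of genus $g\geq2$, with Teichm\"uller space $\T$ and mapping class group $\Mod$. A \emph{curve} is an isotopy class of essential simple closed curves, and $\ell_X(\alpha)$ is the hyperbolic length of $\alpha$ at $X\in\T$. Thurston's boundary is the space $PML$ of projective measured laminations. A sequence $X_n$ converges to $[\lambda]\in PML$ if there are $c_n\to0$ with $c_n\ell_{X_n}(\alpha)\to i(\alpha,\lambda)$ for every curve $\alpha$.

A \emph{ray} is a Weil--Petersson geodesic $r:[0,\infty)\to\T$. Its \emph{limit set} $\Lambda(r)$ is the set of its accumulation points in $PML$. The ray is \emph{recurrent} if it returns at arbitrarily large times to a fixed compact subset of moduli space. Brock, Masur and Minsky \cite{BMM} associate to $r$ an \emph{ending lamination}. It contains the support of every projective limit of distinct curves which become short along $r$, and for a recurrent ray it is minimal and fills $S$.

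\subsection{Main results}
Let $\Delta=\{x\in[0,1]^g:\sum_j x^j=1\}$ be the standard simplex.

\begin{theorem}\label{thm:intro}
Let $g\geq2$, and let $K\subset\Delta$ be nonempty, closed and connected. There are a recurrent Weil--Petersson ray $r$ in $\T$ and linearly independent transverse measures $\lambda_1,\dots,\lambda_g$ on its minimal filling ending lamination, such that
\[
\Lambda(r)=\{[x^1\lambda_1+\dots+x^g\lambda_g]: x\in K\}.
\]
In particular, $\Lambda(r)$ is homeomorphic to $K$.
\end{theorem}

Theorem \ref{thm:intro} is derived from the more explicit Theorem \ref{thm:main}. A limit set is a nested intersection of continua, and it lies in a sphere. Conversely, a continuum of dimension $d$ embeds in $\mathbb R^{2d+1}$ by the Menger--N\"obeling theorem. This gives the following classification.

\begin{corollary}\label{cor}
A compact metrizable space is homeomorphic to the limit set of a Weil--Petersson ray in the Teichm\"uller space of some closed surface if and only if it is nonempty, connected and finite-dimensional. Every continuum of dimension $d$ occurs in every genus $g\geq 2d+2$.
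\end{corollary}

\subsubsection{Synchronized excursions}
We begin with a ray fixed by a rotation of $S$ which permutes $g$ handles. In each excursion it twists $N$ times around one curve in every handle. We then add $k$ twists in some of the handles. This multiplies their weights by about $1+k/N$, but it displaces the ray by only $O(kR^2)$, where $R^2$ is the minimal length of the twisting curves. Displacements much smaller than $R$ hardly affect hyperbolic lengths, so the handles stay in step. The handles also exchange a proportion of about $1/N$ of their weights in each excursion. We therefore choose the parameters so that
\[
\sum_n \frac1{N_n}<\infty,\qquad \sum_n\frac{k_n}{N_n}=\infty,
\]
where $k_n$ is the number of extra twists available in the $n$-th excursion. The precise synchronization statement is Lemma \ref{lem:sync}.

Several ingredients come from earlier work. Large twists were used to produce non-uniquely ergodic laminations in \cite{Gab,LLR}, and recurrent rays with such laminations in \cite{BM}. The approximation of broken paths in the completion by twisted geodesics appears in \cite{W03,BMM}. Staley \cite{Sta} realized arbitrary continua as accumulation sets in a different setting, for quasi-isometric images of CAT(0) rays.

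\subsubsection{Limit sets in a fixed genus}
Simplices of transverse measures in genus $g$ can have dimension up to $3g-4$, while our symmetry argument reaches only $g-1$.

\begin{question}
Is every continuum in $\mathbb R^{3g-4}$ homeomorphic to the limit set of a Weil--Petersson ray in genus $g$?
\end{question}

Section \ref{sec:back} collects the results that we quote. In Section \ref{sec:main} we state Theorem \ref{thm:main}, deduce Theorem \ref{thm:intro} and give examples. Section \ref{sec:proof} reduces Theorem \ref{thm:main} to the synchronization lemma. That lemma is proved in Sections \ref{sec:depth} and \ref{sec:ray}.

\section{Background}\label{sec:back}

We write $u\lesssim v$ if $u\leq Cv$, where $C$ depends only on $g$ and on choices made once for each $g$. The action of $\Mod$ satisfies $\ell_{fX}(f\alpha)=\ell_X(\alpha)$.

\subsection{The Weil--Petersson completion}
Let $d$ be the Weil--Petersson distance and $\Tb$ the completion of $\T$. A point $X\in\Tb$ is a marked surface with a possibly empty multicurve $\sigma(X)$ of nodes. For a multicurve $\sigma$ put $V_\sigma=\{X:\sigma\subset\sigma(X)\}$.

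\begin{itemize}
\item[(W1)] \cite{DW,W03} The space $\Tb$ is CAT(0), $\Mod$ acts on it by isometries, and $\T$ has negative sectional curvature. Each $V_\sigma$ is closed and convex, and is fixed pointwise by the Dehn twists about the curves of $\sigma$. Interior points $Z$ of a geodesic $[X,Y]$ satisfy $\sigma(Z)=\sigma(X)\cap\sigma(Y)$.
\item[(W2)] \cite[\S4]{W08} The Alexandrov tangent cone at $X$ is isometric to the product of $\mathbb R_{\geq0}^{\sigma(X)}$ with the tangent space of the stratum of $X$. The coordinate indexed by $\alpha\in\sigma(X)$ is a fixed multiple of the initial derivative of $\ell(\alpha)^{1/2}$. If it vanishes for a geodesic, then that geodesic lies in $V_\alpha$.
\item[(W3)] \cite{DW} A pseudo-Anosov class has a unique axis, which lies in $\T$. The axes $L,L'$ of independent pseudo-Anosov classes diverge, that is, the function $(s,t)\mapsto d(L(s),L'(t))$ is proper.
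\end{itemize}

We use standard CAT(0) geometry freely \cite{BH}. In particular, comparison with Euclidean triangles gives
\begin{gather}
\angle_X(Y,Y')\leq \pi\, d(Y,Y')/d(X,Y),\label{eq:angle}\\
\angle_Y(X,Z)\geq\pi-\eps\ \Longrightarrow\ d(Y,[X,Z])\leq\eps\, d(X,Y).\label{eq:thin}
\end{gather}

\subsection{Length functions}
Let $D_\alpha$ be the Dehn twist about $\alpha$. Let $\mathfrak s(X)$ be the minimum of $1$ and the square root of the systole of $X$.

\begin{itemize}
\item[(W4)] \cite{W87,W08} Length functions are convex along geodesics in $\T$, and $d(X,V_\sigma)^2\leq2\pi\sum_{\alpha\in\sigma}\ell_X(\alpha)$. On $\{\ell(\alpha)\leq L\}$ the gradient of $\ell(\alpha)^{1/2}$ is bounded in terms of $L$. In particular, $\mathfrak s$ is Lipschitz.
\item[(W5)] For every curve $\alpha$ we have $\|\nabla\log\ell(\alpha)\|\lesssim 1/\mathfrak s$.
\end{itemize}

Statement (W5) combines two facts. The supremum norm of a harmonic Beltrami differential is $\lesssim 1/\mathfrak s$ times its Weil--Petersson norm \cite{BW}, and an $M$-quasiconformal map changes lengths by a factor of at most $M$.

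The Fenchel--Nielsen twist field of $\alpha$ is a constant multiple of $J\nabla\ell(\alpha)$, and a full twist takes time $\ell(\alpha)$. So (W4) also gives
\begin{equation}\label{eq:disp}
d(X,D_\alpha X)\leq C(L)\,\ell_X(\alpha)^{3/2}\qquad\text{if }\ell_X(\alpha)\leq L.
\end{equation}

\subsection{Dehn twists and lengths}
Let $a_1,\dots,a_g$ be disjoint curves. For $\mathbf n\in\mathbb Z^g$ put $D^{\mathbf n}=\prod_jD_{a_j}^{n^j}$. If the entries of $\mathbf n$ are all $\geq 0$ or all $\leq 0$, then for all curves $\kappa,\kappa'$ and all $X\in\T$,
\begin{align}
\Big|i(D^{\mathbf n}\kappa,\kappa')-\sum_j|n^j|\,i(\kappa,a_j)\,i(a_j,\kappa')\Big|&\leq i(\kappa,\kappa'),\label{eq:int}\\
\Big|\ell_X(D^{\mathbf n}\kappa)-\sum_j|n^j|\,i(\kappa,a_j)\,\ell_X(a_j)\Big|&\leq \ell_X(\kappa).\label{eq:len}
\end{align}
The first inequality is \cite[Proposition 3.4]{FM}. For the second, let $\nu$ be the multicurve $\sum_j|n^j|i(\kappa,a_j)a_j$, which we may assume to be nonempty. Then $D^{\mathbf n}\kappa$ is obtained by resolving the crossings of $\kappa$ and $\nu$, and $\nu$ is obtained by resolving those of $D^{\mathbf n}\kappa$ and $\kappa$ \cite{Luo}. Resolving crossings of geodesics does not increase the total length.

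Finally, if a finite system of curves $\mu$ fills $S$, then
\begin{equation}\label{eq:fill}
\ell_X(\kappa)\leq i(\kappa,\mu)\,\ell_X(\mu).
\end{equation}
Indeed, the geodesics of $\mu$ cut $X$ into convex polygons of diameter at most $\ell_X(\mu)$.

\section{Main result and some examples}\label{sec:main}

Take a round disk with $g$ holes, invariant under the rotation by $2\pi/g$, and regard $S$ as its double. The rotation defines $\rho\in\Mod$. Let $c$ be the outer boundary curve and $A=\{a_1,\dots,a_g\}$ the boundary curves of the holes. Let $b_j$ be the double of the radial arc from $a_j$ to $c$. From now on $D^{\mathbf n}$ refers to these curves $a_j$, and $D=D_{a_1}\cdots D_{a_g}$. Put
\[
\psi=D_cD_{b_1}^{-1}\cdots D_{b_g}^{-1},\qquad \beta_j=\psi^{-1}a_j .
\]
Both $\psi$ and $D$ commute with $\rho$, so $\rho$ permutes the $\beta_j$ cyclically. Since $D_c$ fixes each $a_i$,
\begin{equation}\label{eq:diag}
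i(\beta_i,a_j)=i(a_i,\psi a_j)=i(a_i,D_{b_j}^{-1}a_j)=\delta_{ij}.
\end{equation}
The multicurves $A\cup\{c\}$ and $\{b_1,\dots,b_g\}$ together fill $S$. Hence $D\psi$ is pseudo-Anosov by the constructions of Thurston and Penner \cite[\S14.1]{FM}. We also fix a finite system $F$ of curves disjoint from $A$ which fills $S\setminus A$. We include in $F$ the boundary of the one-holed torus spanned by $a_1$ and $b_1$.

Fix a large integer $n_0$. For $n\geq0$ write $m=n+n_0$, and set
\[
N_n=\lceil m(\log m)^{3/2}\rceil,\qquad k_n=\lfloor(\log m)^{1/2}\rfloor .
\]
A \emph{control} is a sequence of vectors $\bk_n\in\{0,k_n\}^g$, $n\geq1$. Given a control, let $\bN_n$ be the vector with entries $N_n^j=N_n+k_n^j$, and define
\[
f_n=D^{\bN_1}\psi\,D^{\bN_2}\psi\cdots D^{\bN_n}\psi,\qquad
P_n^j=N_1^j\cdots N_n^j,\qquad x_n^j=\frac{P_n^j}{\sum_iP_n^i}.
\]
Here $f_0$ is the identity and $P_0^j=1$. Note that $x_n\in\Delta$.

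\begin{theorem}\label{thm:main}
Let $n_0$ be sufficiently large, depending only on $g$. Suppose that a control satisfies
\begin{equation}\label{eq:ratio}
Q_n:=\frac{\max_jP_n^j}{\min_jP_n^j}\leq10(\log m)^{1/4}\qquad\text{for all }n.
\end{equation}
Then the limits $\lambda_j=\lim_nf_na_j/P_n^j$ exist and are linearly independent. They are transverse measures on the ending lamination of a recurrent ray $r$, and
\[
\Lambda(r)=\Big\{\Big[\sum_jx^j\lambda_j\Big]: x\text{ is a limit point of the sequence }(x_n)\Big\}.
\]
\end{theorem}

The sequence $(x_n)$ can follow any sufficiently slow path.

\begin{lemma}\label{lem:steer}
Let $\eta^1,\dots,\eta^g:[0,\infty)\to\mathbb R$ be $\frac18$-Lipschitz functions vanishing at $0$. Define $\xi(s)\in\Delta$ by $\xi^j=e^{\eta^j}/\sum_ie^{\eta^i}$. There is a control satisfying \eqref{eq:ratio} for which the limit points of $(x_n)$ are the limit points of $\xi(s)$ as $s\to\infty$.
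\end{lemma}

\begin{proof}
Put $h_n=\log(1+k_n/N_n)$ and $s_n=h_1+\dots+h_n$. Since
\[
\frac1{m\log m}\lesssim h_n\leq\frac1{m\log m},
\]
we have $h_n\to0$, $s_n\to\infty$ and $s_n\leq\log\log m$. Consider the errors
\[
e_n^j=\log\frac{P_n^j}{N_1\cdots N_n}-\frac{s_n}2-\eta^j(s_n),\qquad e_0^j=0 .
\]
Choose $k_n^j=k_n$ if $e_{n-1}^j<0$, and $k_n^j=0$ otherwise. The function $s/2+\eta^j(s)$ increases over $[s_{n-1},s_n]$ by an amount between $3h_n/8$ and $5h_n/8$. Therefore
\[
|e_n^j|\leq\max\big(|e_{n-1}^j|-3h_n/8,\ h_n\big).
\]
It follows that $|e_n^j|\leq1$ and $e_n^j\to0$. The first fact gives $Q_n\leq e^{2+s_n/4}$, which implies \eqref{eq:ratio}. The second gives $x_n-\xi(s_n)\to0$. As $\xi$ is Lipschitz and $h_n\to0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Since $K$ is compact and connected, there is a sequence in $K$ which accumulates at every point of $K$ and whose steps tend to zero. Move its terms into the interior of $\Delta$ by amounts tending to zero, prepend the barycenter, and join consecutive terms by segments. This gives a path $\xi$ in the interior of $\Delta$ whose set of limit points is $K$. Parametrize it so slowly that the functions $\eta^j=\log(g\xi^j)$ are $\frac18$-Lipschitz. Now apply Lemma \ref{lem:steer} and Theorem \ref{thm:main}.
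\end{proof}

\begin{example}
The zero control gives a ray converging to $[\lambda_1+\dots+\lambda_g]$. The choice $\eta(s)=(s/8,0,\dots,0)$ gives a ray converging to $[\lambda_1]$. In both cases the ending lamination is not uniquely ergodic.
\end{example}

\begin{example}
Let $\theta_1,\dots,\theta_{g-1}\in(0,1)$ be rationally independent. Take $\eta^j(s)=\frac18\sin(\theta_js)$ for $j<g$, and $\eta^g=0$. By Kronecker's theorem the limit set is a cube of dimension $g-1$. This is the counterpart of the cubes in \cite{DH}.
\end{example}

\begin{example}
Every plane continuum, such as the pseudo-arc or the Sierpi\'nski carpet, occurs in genus $3$. The Menger curve, the dyadic solenoid and all closed connected orientable surfaces occur in genus $4$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The geometric input is the following lemma, proved in Section \ref{sec:complete}.

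\begin{lemma}[Synchronization]\label{lem:sync}
If $n_0$ is large, then for every control there are a ray $r$ and times $0=t_0<t_1<\cdots$ tending to infinity, such that the points $f_n^{-1}r(t_n)$ lie in a compact subset of $\T$. Moreover, the points $Y=f_n^{-1}r(t)$ with $t\in[t_n,t_{n+1}]$ have the following properties.
\begin{itemize}
\item[(a)] The curves of $A\cup F$ have length $\lesssim1$ at $Y$.
\item[(b)] For each $j$ we have $\ell_Y(\beta_j)/\ell_Y(\beta_1)\to1$ as $n\to\infty$, uniformly in $t$.
\item[(c)] The minimum over $t$ of $\ell_Y(A)$ tends to $0$ as $n\to\infty$.
\end{itemize}
\end{lemma}

We first construct the measures $\lambda_j$. Let $|\kappa|$ be the length of a curve $\kappa$ at a fixed point of $\T$, and put $P_n=\max_jP_n^j$.

\begin{lemma}\label{lem:lam}
Suppose that $n_0$ is large and \eqref{eq:ratio} holds. Then $f_na_j/P_n^j$ converges to a measured lamination $\lambda_j$, and every curve $\alpha$ satisfies
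\[
|f_n^{-1}\alpha|\lesssim|\alpha|P_n,\qquad |i(\alpha,\lambda_j)-i(\alpha,a_j)|\lesssim|\alpha|(\log n_0)^{-1/4}.
\]
\end{lemma}

\begin{proof}
Put $\kappa_n=f_n^{-1}\alpha$ and $w_n^j=i(\kappa_n,a_j)=i(\alpha,f_na_j)$. We have $\kappa_n=\psi^{-1}D^{-\bN_n}\kappa_{n-1}$. By \eqref{eq:int}, \eqref{eq:diag} and \eqref{eq:len},
\[
|w_n^j-N_n^jw_{n-1}^j|\leq i(\kappa_{n-1},\psi a_j)\lesssim|\kappa_{n-1}|,\qquad
|\kappa_n|\lesssim\sum_jN_n^jw_{n-1}^j+|\kappa_{n-1}| .
\]
Set $u_n^j=w_n^j/(|\alpha|P_n^j)$ and $v_n=|\kappa_n|/(|\alpha|P_n)$. For some $C_0\geq1$ depending only on $g$ we get $u_0^j\leq C_0$, $v_0=1$, and
\[
|u_n^j-u_{n-1}^j|\leq C_0v_{n-1}\frac{Q_{n-1}}{N_n},\qquad
v_n\leq C_0\Big(\max_ju_{n-1}^j+\frac{v_{n-1}}{N_n}\Big).
\]
By \eqref{eq:ratio},
\[
\Sigma:=\sum_{n\geq1}\frac{Q_{n-1}}{N_n}\lesssim\sum_{m>n_0}\frac1{m(\log m)^{5/4}}\lesssim(\log n_0)^{-1/4}.
\]
Take $n_0$ so large that $4C_0^2\Sigma\leq1$ and $N_1\geq2C_0$. Induction gives $u_n^j\leq2C_0$ and $v_n\leq4C_0^2$. Hence $u_n^j$ converges, and its limit differs from $u_0^j$ by at most $4C_0^3\Sigma$. Convergence of all intersection numbers is convergence of measured laminations.
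\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $i(b_i,a_j)=\delta_{ij}$, Lemma \ref{lem:lam} shows that the matrix $(i(b_i,\lambda_j))$ is close to the identity. So the $\lambda_j$ are linearly independent. They have zero intersection number with one another, because the curves of $f_nA$ are disjoint. Thus $x\mapsto[\sum_j x^j\lambda_j]$ embeds $\Delta$ in $PML$.

The ray $r$ of Lemma \ref{lem:sync} is recurrent. By (c), the curves $f_na_j$ become short along it. Their lengths at the base point tend to infinity, so infinitely many of them are distinct. Hence each $\lambda_j$ is supported on the ending lamination.

Fix a curve $\alpha$ and keep the notation of the last proof. Let $n\geq1$, $t\in[t_n,t_{n+1}]$ and $Y=f_n^{-1}r(t)$. Then $\ell_{r(t)}(\alpha)=\ell_{\psi Y}(D^{-\bN_n}\kappa_{n-1})$, and \eqref{eq:len} gives
\begin{equation}\label{eq:asym}
\Big|\ell_{r(t)}(\alpha)-\sum_jP_n^j\,\frac{w_{n-1}^j}{P_{n-1}^j}\,\ell_Y(\beta_j)\Big|\leq\ell_Y(\psi^{-1}\kappa_{n-1}).
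\end{equation}
The system $\mu=A\cup F\cup\{\beta_1,\dots,\beta_g\}$ fills $S$. By (a), \eqref{eq:diag} and the collar lemma, $\ell_Y(\beta_1)\gtrsim1$. So (a) and (b) give $\ell_Y(\mu)\lesssim\ell_Y(\beta_1)$ for large $n$. By \eqref{eq:fill} and Lemma \ref{lem:lam}, the right side of \eqref{eq:asym} is
\[
\lesssim|\alpha|P_{n-1}\ell_Y(\beta_1)\leq|\alpha|P_n\ell_Y(\beta_1)/N_n .
\]
Dividing \eqref{eq:asym} by $\ell_Y(\beta_1)\sum_iP_n^i$ and using (b) again, we obtain
\[
\frac{\ell_{r(t)}(\alpha)}{\ell_Y(\beta_1)\sum_iP_n^i}=\sum_jx_n^j\,i(\alpha,\lambda_j)+o(1)\qquad(n\to\infty),
\]
uniformly in $t\in[t_n,t_{n+1}]$. The normalizing factor does not depend on $\alpha$, so this is the required description of $\Lambda(r)$.
\end{proof}

\section{Bounds for the depth of an excursion}\label{sec:depth}

Fix a compact set $\mathcal K\subset\T$ of points fixed by $\rho$. Constants in this section may depend on $\mathcal K$, which is chosen in Section \ref{sec:ray}. An \emph{excursion} is a unit speed geodesic $\gamma:[0,T]\to\T$ from $X$ to $X'=D^N\psi Y$, where $X,Y\in\mathcal K$ and $N$ is a large integer.

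The rotation $\rho$ fixes the endpoints of $\gamma$, and hence all of its points. So the curves $a_j$ have a common length $\ell(t)$ at $\gamma(t)$, and the curves $\beta_j$ also have a common length. Let $Z=\gamma(\tau)$ be a point where $\ell$ is minimal. We call $R=\ell(\tau)^{1/2}$ the \emph{depth} of the excursion.

Put $V=V_A$. Since $D^{\mathbf n}$ fixes $V$ pointwise, $d(X,D^{\mathbf n}\psi Y)\lesssim1$ for all $\mathbf n$. In particular $T\lesssim1$. The curves of $A\cup F$ are fixed by $D$, so they have length $\lesssim1$ at both ends of $\gamma$, and by convexity all along it. Every curve outside $A$ crosses one of them. The collar lemma therefore gives
\begin{equation}\label{eq:sys}
\mathfrak s(\gamma(t))\gtrsim\ell(t)^{1/2}\geq R .
\end{equation}

\begin{proposition}\label{prop:depth}
For large $N$ we have $N^{-1/2}\lesssim R\lesssim(N^{-1}\log N)^{1/3}$.
\end{proposition}

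\subsection{Upper bounds for the depth}

\begin{lemma}\label{lem:upper}
We have $N\lesssim R^{-3}\log(2+1/R)$. In particular, $R\to0$ uniformly as $N\to\infty$.
\end{lemma}

\begin{proof}
By (W5) and \eqref{eq:sys}, we can divide $\gamma$ by points $X=X_0,\dots,X_M=X'$, with $M\lesssim1/R$, so that all lengths change by a factor of at most $2$ from each point to the next.

At $X_i$, cut the torus spanned by $a_1$ and $b_1$ along $a_1$. This gives a pair of pants with boundary lengths $\lesssim 1$. In it the two copies of $a_1$ are joined by an arc of length $\lesssim\log(2+1/R)$. Closing up this arc along $a_1$, we find an integer $q_i$ with
\[
\ell_{X_i}(D_{a_1}^{q_i}b_1)\lesssim\log(2+1/R).
\]
We may take $q_0=0$ and $q_M=N$. By \eqref{eq:len},
\[
|q_{i+1}-q_i|R^2\leq\ell_{X_i}(D_{a_1}^{q_i}b_1)+\ell_{X_i}(D_{a_1}^{q_{i+1}}b_1)\lesssim\log(2+1/R).
\]
Summing over $i$ proves the lemma.
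\end{proof}

\subsection{Extra twists and lower bounds for the depth}
For $\bk\in\mathbb Z^g$ write $|\bk|=\sum_j|k^j|$.

\begin{lemma}\label{lem:twist}
Let $N$ be large, $E=D^{\bk}$ and $\eps=|\bk|R^2$. There is a point $Z'\in[X,EX']$ with $d(Z,Z')\lesssim\eps$. Every point of $[X,EX']$ lies within distance $\lesssim\eps$ of $\gamma([0,\tau])\cup E\gamma([\tau,T])$. Moreover,
\[
\angle_X(X',EX')\lesssim\eps,\qquad\angle_{EX'}(X,EX)\lesssim\eps .
\]
\end{lemma}

\begin{proof}
We may assume that $\eps$ is small, since $[X,EX']$ and $\gamma$ have bounded length. The function $\ell(t)^{1/2}$ is Lipschitz and is $\gtrsim1$ at the endpoints, while $R$ is small. Hence $Z$ is at distance $\gtrsim1$ from $X$ and from $X'$, and the point $Z^+=\gamma(\tau+R)$ satisfies $\ell(\tau+R)\lesssim R^2$. By \eqref{eq:disp},
\[
d(Z,EZ)+d(Z^+,EZ^+)\lesssim|\bk|R^3=\eps R .
\]
Let $W$ divide $[Z,EX']$ in the ratio in which $Z^+$ divides $[Z,X']$. The geodesics $[Z,EX']$ and $[EZ,EX']$ have a common endpoint, so $d(W,EZ^+)\leq d(Z,EZ)$. Thus $d(W,Z^+)\lesssim\eps R$, and \eqref{eq:angle} gives
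\[
\angle_Z(X',EX')=\angle_Z(Z^+,W)\lesssim\eps .
\]
Since $\angle_Z(X,X')=\pi$, we have $\pi-\angle_Z(X,EX')\lesssim\eps$. Now \eqref{eq:thin} provides $Z'$.

The point $Z'$ is within distance $\lesssim\eps$ of both $Z$ and $EZ$. By convexity, $[X,Z']$ stays within distance $\lesssim\eps$ of $[X,Z]$, and $[Z',EX']$ stays within distance $\lesssim\eps$ of $[EZ,EX']$. The two angle bounds follow from \eqref{eq:angle}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:depth}]
Apply Lemma \ref{lem:twist} with $E=D^{-N}$. It gives a point $Z'\in[X,\psi Y]$ with $d(Z,Z')\lesssim NR^2$. Along $[X,\psi Y]$ both $a_1$ and $b_1$ have length $\lesssim1$, so $\ell_{Z'}(a_1)\gtrsim1$ by the collar lemma. By (W4) the function $\ell(a_1)^{1/2}$ is Lipschitz on $[Z,Z']$, whence $1\lesssim R+NR^2$. As $R$ is small, the lower bound follows. It gives $\log(2+1/R)\lesssim\log N$, so the upper bound follows from Lemma \ref{lem:upper}.
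\end{proof}

\subsection{Lengths after the deepest point}

\begin{lemma}\label{lem:beta}
Let $E=D^{\bk}$ with $|\bk|\leq g(\log N)^{1/2}$. Then $\ell_{E\gamma(t)}(\beta_j)/\ell_{\gamma(t)}(\beta_j)\to1$ as $N\to\infty$, uniformly in $t\in[\tau,T]$, in $\bk$ and in $X,Y\in\mathcal K$.
\end{lemma}

\begin{proof}
By \eqref{eq:diag} and \eqref{eq:len}, the two lengths differ by at most $|\bk|\ell(t)$. By the collar lemma, $\ell_{\gamma(t)}(\beta_j)\gtrsim1$. This settles the case $\ell(t)\leq1/\log N$.

Otherwise $\ell\geq1/\log N$ on all of $[t,T]$, because $\ell$ is convex with its minimum at $\tau$. By (W5) and \eqref{eq:sys}, the logarithm of the length of $\beta_j$ then varies by $\lesssim(\log N)^{1/2}$ on $[t,T]$. At the endpoint, \eqref{eq:len} gives $\ell_{X'}(\beta_j)=\ell_{\psi Y}(D^{-N}\beta_j)\gtrsim N$. So $\ell_{\gamma(t)}(\beta_j)\geq N^{1/2}$ for large $N$, whereas $|\bk|\ell(t)\lesssim(\log N)^{1/2}$.
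\end{proof}

\section{Construction of the ray}\label{sec:ray}

To join excursions into a geodesic, we need a point at which consecutive excursions meet at an almost straight angle. We find it on a periodic billiard path which bounces off the translates of $V$.

\subsection{A periodic billiard path}

\begin{lemma}\label{lem:billiard}
There is a point $v\in V$, fixed by $\rho$, such that the midpoint $p$ of $[\psi^{-1}v,v]$ lies in $\T$ and $v$ minimizes the function
\[
\Phi(w)=d(p,w)+d(w,\psi p),\qquad w\in V.
\]
\end{lemma}

\begin{proof}
Let $L$ be the axis of $\varphi=D\psi$. On $V$ we have $d(w,\psi w)=d(w,\varphi w)$. We claim that this convex function has bounded sublevel sets in $V$.

The displacement function of $\varphi$ attains its minimum only on $L$, and the boundary of a thin tube around $L$ is compact modulo $\varphi$. By convexity, the displacement grows at least linearly with the distance from $L$. So each sublevel set lies within some distance $C$ of $L$. If $d(L(t),V)\leq C$, then $d(L(t),DL(t))\leq2C$. Now $DL$ is the axis of $D\varphi D^{-1}$. This class is independent of $\varphi$, since the stabilizer of a fixed point of $\varphi$ in $PML$ is virtually generated by $\varphi$. By (W3), $t$ is bounded, which proves the claim.

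Since $V$ is a complete CAT(0) space, $d(w,\psi w)$ attains its minimum on $V$. The minimum is positive, because $a_1$ crosses $\psi a_1$. The set of minimizers is closed, convex and $\rho$-invariant, so it contains a point $v$ fixed by $\rho$. Define $p$ as in the statement. For $w\in V$,
\[
\Phi(w)=d(\psi^{-1}w,p)+d(p,w)\geq d(\psi^{-1}w,w)\geq d(\psi^{-1}v,v)=\Phi(v).
\]

It remains to show that $p\in\T$. Let $\sigma=\sigma(v)\setminus A$, and suppose that $\kappa\in\sigma$. By (W2), the geodesic from $v$ in the coordinate direction of $\kappa$ lies in $V$. By the first variation formula, the derivative of $\Phi$ in this direction is minus the sum of the $\kappa$-coordinates of the unit directions of $[v,\psi^{-1}v]$ and $[v,\psi v]$. These coordinates are nonnegative and $v$ is a minimum, so both vanish. By (W2) again, $\kappa\in\sigma(\psi v)=\psi\sigma\cup\psi A$.

Every curve of $\psi A$ crosses $A$, while $\kappa$ does not. Hence $\sigma\subset\psi\sigma$, and so $\sigma=\psi\sigma=\varphi\sigma$. As $\varphi$ is pseudo-Anosov, $\sigma$ is empty. Thus $\sigma(v)=A$ and $\sigma(\psi^{-1}v)=\psi^{-1}A$ have no common curve, and (W1) gives $p\in\T$.
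\end{proof}

The point $p$ is fixed by $\rho$. Choose $\delta>0$ so that the closed ball $B(p,20\delta)$ is a compact subset of $\T$. Let $\mathcal K$ be the set of fixed points of $\rho$ in the closed ball $B(p,\delta)$.

\begin{lemma}\label{lem:angles}
As $N\to\infty$, the angles $\angle_p(D^N\psi p,v)$ and $\angle_p(\psi^{-1}D^{-N}p,\psi^{-1}v)$ tend to zero.
\end{lemma}

\begin{proof}
Consider the excursion from $p$ to $D^N\psi p$. By (W4) there is $w\in V$ with $d(Z,w)\lesssim R$. Since $D$ fixes $v$ and $w$,
\[
\Phi(w)\leq d(p,D^N\psi p)+2d(Z,w)\leq\Phi(v)+2d(Z,w).
\]
Let $u\in V$ be the midpoint of $[v,w]$. As $\Phi(u)\geq\Phi(v)$, the two nonnegative numbers
\[
\tfrac12\big(d(y,v)+d(y,w)\big)-d(y,u),\qquad y\in\{p,\psi p\},
\]
have sum $\lesssim R$. If $\vartheta$ is the comparison angle at $y$ of the triangle $y,v,w$, the CAT(0) inequality gives
\[
d(y,u)^2\leq\tfrac14\big(d(y,v)+d(y,w)\big)^2-d(y,v)\,d(y,w)\sin^2(\vartheta/2).
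\]
The distances from $y$ to $v$ and $w$ are bounded above and below. Hence $\angle_y(v,w)\lesssim R^{1/2}$ for both choices of $y$. Finally, $Z\in[p,D^N\psi p]$ and $D^{-N}Z\in[\psi p,D^{-N}p]$ are both within distance $\lesssim R$ of $w$. The lemma follows from \eqref{eq:angle} and Lemma \ref{lem:upper}.
\end{proof}

\subsection{Shadowing}
The next lemma is a form of the usual shadowing principle. It uses strictly negative curvature only near the vertices of the path.

\begin{lemma}\label{lem:shadow}
There are $\eps_*>0$, $\theta>1$ and $C_*$ with the following property. Let $y_0,y_1,\dots$ be points within distance $\delta$ of the orbit $\Mod\cdot p$, with $d(y_n,y_{n+1})\geq10\delta$. Suppose that for $n\geq1$
\[
\angle_{y_n}(y_{n-1},y_{n+1})\geq\pi-\eps_n,\qquad 0<\eps_n\leq\eps_*,\qquad \theta^{-1}\leq\eps_{n+1}/\eps_n\leq\theta .
\]
Then there is a ray passing, in order, through points $z_0=y_0,z_1,z_2,\dots$ with $d(y_n,z_n)\leq C_*\eps_n\leq\delta$ for $n\geq1$. If $\rho$ fixes every $y_n$, then it fixes the ray pointwise.
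\end{lemma}

\begin{proof}
The ball $B(p,20\delta)$ is convex and has curvature at most $-\omega^2$ for some $\omega>0$. We first prove a strict convexity estimate. Let $h$ be the distance function of a closed convex subset of $\Tb$. Let $[y^-,y^+]\subset B(p,2\delta)$ have length between $\delta$ and $2\delta$, and midpoint $u$. We claim that
\begin{equation}\label{eq:strict}
\max\big(h(y^-),h(y^+)\big)\geq h(u)+\chi\min(h(u),\delta)
\end{equation}
for some constant $\chi>0$.

Suppose first that $h(u)\leq\delta$. Then the nearest points in the convex set to the points of the segment lie in $B(p,4\delta)$. In a CAT($-\omega^2$) space the function $H=\sinh(\omega h)$ satisfies $H''\geq\omega^2H$ along geodesics, in the barrier sense \cite{AB}. So $\max H(y^\pm)\geq\cosh(\omega\delta/2)H(u)$, which gives \eqref{eq:strict}. If $h(u)>\delta$, apply this to the closed $(h(u)-\delta)$-neighborhood of the convex set.

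Now fix $M$, let $h$ be the distance to $[y_0,y_M]$, and put $e_n=h(y_n)$. Thus $e_0=e_M=0$. For $0<n<M$ let $y^\pm\in[y_n,y_{n\pm1}]$ be at distance $\delta$ from $y_n$. If $\eps_*$ is small, comparison shows that $d(y^-,y^+)\geq\delta$ and that the midpoint of $[y^-,y^+]$ is within $\delta\eps_n$ of $y_n$. By the convexity of $h$ and a translate of \eqref{eq:strict},
\begin{equation}\label{eq:rec}
\max(e_{n-1},e_n,e_{n+1})\geq e_n+\chi\min(e_n,\delta)-(1+\chi)\delta\eps_n .
\end{equation}
Assume that $(1+\chi)\eps_*<\chi$. Applying \eqref{eq:rec} where $e_n$ is largest shows that all $e_n$ are less than $\delta$. Next take $\theta=1+\chi/2$ and apply \eqref{eq:rec} where $e_n/\eps_n$ is largest. At that index $e_{n\pm1}\leq\theta e_n$, so $\chi e_n/2\leq(1+\chi)\delta\eps_n$. Hence $e_n\leq C_*\eps_n$ for all $0<n<M$, where $C_*=2(1+\chi)\delta/\chi$. We decrease $\eps_*$ so that $C_*\eps_*\leq\delta$.

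The points of $[y_0,y_M]$ nearest to the $y_n$ occur in order. Indeed, if three consecutive ones were out of order, then
\[
d(y_{n-1},y_{n+1})\leq|d(y_{n-1},y_n)-d(y_n,y_{n+1})|+6\delta .
\]
This is impossible, since the angle at $y_n$ is obtuse and both adjacent sides have length at least $10\delta$. For each $n$ these nearest points lie in a compact ball, so they converge to points $z_n$ along a diagonal sequence $M\to\infty$. The segments $[z_n,z_{n+1}]$ lie in $\T$, have length at least $8\delta$, and form the required ray. If $\rho$ fixes every $y_n$, then it fixes each $[y_0,y_M]$ pointwise, and hence the limit.
\end{proof}

\subsection{Completing the proof of Lemma \ref{lem:sync}}\label{sec:complete}
We apply Lemma \ref{lem:shadow} twice. Its spacing hypothesis holds both times when $n_0$ is large. Indeed, by \eqref{eq:len} the curve $b_1$ has length $\gtrsim N_n$ at $D^{\bN_n}\psi Y$ for $Y\in\mathcal K$, so this point lies outside $B(p,20\delta)$.

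\emph{The symmetric ray.} Let $f_n^0=D^{N_1}\psi\cdots D^{N_n}\psi$ be the words given by the zero control, and consider the points $f_n^0p$. They are fixed by $\rho$. The angle at $f_n^0p$ equals
\[
\angle_p\big(\psi^{-1}D^{-N_n}p,\ D^{N_{n+1}}\psi p\big).
\]
Since $\angle_p(\psi^{-1}v,v)=\pi$, Lemma \ref{lem:angles} shows that this angle is at least $\pi-\eps_*$ if $n_0$ is large. Lemma \ref{lem:shadow}, with $\eps_n=\eps_*$, gives a ray fixed by $\rho$ which passes through points $f_n^0X_n$ with $X_n\in\mathcal K$. So for $n\geq1$,
\begin{equation}\label{eq:straight}
\angle_{X_n}\big(\psi^{-1}D^{-N_n}X_{n-1},\ D^{N_{n+1}}\psi X_{n+1}\big)=\pi .
\end{equation}
Let $\gamma_n$ be the excursion from $X_{n-1}$ to $D^{N_n}\psi X_n$, and let $R_n$ be its depth. By Proposition \ref{prop:depth},
\begin{equation}\label{eq:scales}
R_n\gtrsim N_n^{-1/2},\qquad |\bk_n|R_n^2\lesssim(\log N_n)^{7/6}N_n^{-2/3}\lesssim N_n^{-3/5}.
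\end{equation}

\emph{The perturbed ray.} Now take $y_n=f_nX_n$. The angle at $y_n$ is obtained from \eqref{eq:straight} by replacing $N_n$ and $N_{n+1}$ with $\bN_n$ and $\bN_{n+1}$. Apply the second angle bound of Lemma \ref{lem:twist} to $\gamma_n$, and the first to $\gamma_{n+1}$. By \eqref{eq:scales}, the angle at $y_n$ is at least $\pi-\eps_n$, where $\eps_n=CN_n^{-3/5}$. If $n_0$ is large, this sequence satisfies the hypotheses of Lemma \ref{lem:shadow}. We obtain a ray $r$ and times $t_n\to\infty$ with $d(r(t_n),f_nX_n)\lesssim N_n^{-3/5}$. The points $f_n^{-1}r(t_n)$ lie in the compact ball $B(p,2\delta)$.

\emph{Lengths along the ray.} Fix $n$, and write $\gamma=\gamma_{n+1}$, $N=N_{n+1}$ and $E=D^{\bk_{n+1}}$. Let $t\in[t_n,t_{n+1}]$ and $Y=f_n^{-1}r(t)$. By convexity, Lemma \ref{lem:twist} and \eqref{eq:scales}, there is a point
\[
Y'\in\gamma([0,\tau])\cup E\gamma([\tau,T])\qquad\text{with}\qquad d(Y,Y')\lesssim N^{-3/5}.
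\]
By \eqref{eq:sys} and \eqref{eq:scales} we have $\mathfrak s(Y')\gtrsim N^{-1/2}$. Since $\mathfrak s$ is Lipschitz and $n_0$ is large, the same bound holds on all of $[Y,Y']$. Thus (W5) gives
\begin{equation}\label{eq:final}
\Big|\log\frac{\ell_Y(\kappa)}{\ell_{Y'}(\kappa)}\Big|\lesssim N^{-3/5}N^{1/2}=N^{-1/10}\qquad\text{for every curve }\kappa .
\end{equation}

The curves of $A\cup F$ are fixed by $E$ and have length $\lesssim1$ along $\gamma$, so (a) follows from \eqref{eq:final}. The curves $\beta_j$ have equal lengths along $\gamma$. By Lemma \ref{lem:beta}, their lengths are asymptotically equal along $E\gamma([\tau,T])$. So \eqref{eq:final} also gives (b). Finally, by the first assertion of Lemma \ref{lem:twist}, there is a time $t$ for which we may take $Y'=\gamma(\tau)$. Since $R_{n+1}\to0$, this gives (c). The proofs of Lemma \ref{lem:sync} and Theorem \ref{thm:main} are complete. \qed

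\end{document}
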